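\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fx}{\widehat{x}}
\newcommand{\fxi}{\widehat{\xi}}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\oG}{\overline{G}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\ih}{\frac{i}{\hbar}}
\newcommand{\hd}{\hbar\partial_\hbar}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sp}{\operatorname{Sp}}

\title{Lagrangian modules and the Euler derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

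\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Nest and Tsygan
\cite[Theorem 8.1.2]{NT}. Let $L$ be a Lagrangian submanifold of $T^*X$.
The formal oscillatory integrals associated with $L$ form a module $V_L$
over the deformation quantization of $T^*X$. Near $L$, this algebra is
canonically identified with the deformation quantization of $T^*L$, which
acts on the sheaf $V^0_L$ of half-densities on $L$. The theorem says that
$V_L$ is $V_L^0$ twisted by the local system with transition functions
$\exp(\ih\alpha_L+\frac{\pi i}{2}\mu_L)$. Here $\alpha_L$ represents the
class of $\xi dx$ on $L$, and $\mu_L$ represents the Maslov class.

It is well known that two such modules differ by some local system
(cf.\ \cite{Bo}, \cite{C}, \cite{BGKP}), and the leading term of its
transition functions is given by the classical symbol calculus \cite{H},
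\cite{DH}. The difficulty is to show that there are no corrections of higher
order in $\hbar$. This depends on the choice of the identification of the two
algebras (Remark \ref{rmk}). Nest and Tsygan construct the jet bundle of
$V_L$, relate it to an algebraic Weil representation, and compare transition
functions case by case, using a graph expansion of the Fourier transform and
a density argument. The later papers \cite{T1}, \cite{T2} also work with jets
and the Weil representation.

Our proof needs none of these tools, and it never computes a higher term of
the stationary phase expansion. It rests on the fact that an oscillatory
integral can be differentiated with respect to $\hbar$. Both modules carry an
operator $\hd$, and we normalize the local isomorphisms between them so that
they respect these operators as nearly as possible. A correction factor
$u\in1+\hbar\bC[[\hbar]]$ then satisfies $\hbar u'/u\in\bC\hbar^{-1}+\bC$,
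and so $u=1$.

The note is organized as follows. Sections \ref{s:dq} and \ref{s:la} recall
the objects that appear in the theorem, along with their properties at leading
order. Section \ref{s:euler} introduces $\hd$ and proves the two facts about
the canonical identification that we need. The theorem is stated and proved in
Section \ref{s:main}. We take from \cite{NT} only definitions. The results we
quote are Weinstein's neighborhood theorem and the classical construction of
$V_L$, both of which are needed to state the theorem.

Several ideas come from earlier work. Local Euler derivations underlie
Deligne's treatment of the characteristic class of a star product \cite{De}.
For cotangent bundles they are used in \cite{BNPW}, and they are realized on
Weyl bundles in \cite{N} and \cite{Y}. In the complex analytic setting,
Lagrangian modules are glued by passing to a contact manifold \cite{Ka},
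\cite{DS}, which amounts to adjoining a derivation in $\hbar$. Closest in
spirit is the appendix of \cite{DK}, where deformation quantization algebras
are equipped with an anti-involution and a derivation. The two parts of our
Proposition \ref{prop:two} play these two roles. What we add is the
observation that the canonical identification of \cite{NT} has these
properties, and that they suffice to prove the theorem.

\section{Preliminaries from deformation quantization}\label{s:dq}

\subsection{Operators on half-densities}\label{ss:ops}
Let $X$ be a manifold of dimension $n$. By a chart on $T^*X$ we mean the
coordinates $(x,\xi)$ induced by a chart on $X$. We often suppress indices.
Put $\alpha=\xi dx$, $\omega=d\alpha$, and $\{f,g\}=f_\xi g_x-f_xg_\xi$. We
quantize $\xi$ as $-i\hbar\partial_x$. (This sign, opposite to the one in
\cite{NT}, places $e^{i\varphi/\hbar}$ on the graph of $d\varphi$.)

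In a chart, the sheaf of algebras $\bA=\bA_{T^*X}$ is $C^\infty[[\hbar]]$
with the Moyal product $f*g=fg+\frac{\hbar}{2i}\{f,g\}+\dots$. Sections that
are polynomial in $\xi$ and $\hbar$ are the Weyl symbols of
$\hbar$-differential operators on half-densities. Under a change of chart
these symbols transform by a power series of differential operators. The same
series applies to all smooth symbols and glues $\bA$. Polynomial symbols
realize every finite jet, so an identity between differential expressions
need only be checked on them.

\subsection{The Weyl bundle}\label{ss:weyl}
Let $W=\bC[[\fx,\fxi,\hbar]]$ with the Moyal product, graded by
$|\fx|=|\fxi|=1$ and $|\hbar|=2$. Put
\[
\tg=\ih W=\prod_{k\ge-2}\tg_k,\qquad
\oG=\Sp(2n,\bR)\ltimes\exp\tg_{\ge1}.
\]
The Lie algebra of $\Sp(2n,\bR)$ is embedded in $\tg_0$ as $\ih$ times the
real quadratic forms in $\fx,\fxi$.

Consider a point with coordinates $(x,\xi)$ and $(x',\xi')$ in two charts,
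where $x=g(x')$. Put
\[
\widehat g(\fx)=g(x'+\fx)-g(x'),\qquad
Q(\fx)=\xi\,\widehat g(\fx)-\xi'\fx=O(\fx^2).
\]
Let $\kappa$ be the pull-back of formal half-densities by $\widehat g$. It is
the product of an element of $\operatorname{GL}(n,\bR)\subset\Sp(2n,\bR)$ and
an element $\exp(\ih P(\fx)\fxi)$ with $P=O(\fx^2)$. The functions
\begin{equation}\label{eq:trans}
e^{iQ/\hbar}\kappa\in\oG
\end{equation}
are the transition functions of a principal $\oG$-bundle on $T^*X$. Let $\cW$
be the associated bundle with fiber $W$. In each chart put
\begin{equation}\label{eq:conn}
\tn=d+A,\qquad A=\ih(\fx\,d\xi-\fxi\,dx).
\end{equation}
These formulas define a $\tg$-valued connection, whose curvature is
$\ih\omega$. To see that they are compatible, put
$\epsilon=e^{i\xi\fx/\hbar}$ and $\epsilon'=e^{i\xi'\fx/\hbar}$. As operators
on formal half-densities, \eqref{eq:trans} equals
$\epsilon'^{-1}\kappa\epsilon$, and $\tn-\ih\alpha$ equals
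$\epsilon^{-1}(d-dx\,\partial_{\fx})\epsilon$. The operator in parentheses is
the canonical connection on jets of half-densities, which does not depend on
the chart.

Note that
\begin{equation}\label{eq:adA}
\ad A=-dx\,\partial_{\fx}-d\xi\,\partial_{\fxi}.
\end{equation}
So the horizontal sections of $\cW$ are the Taylor series
$\widehat a=a(x+\fx,\xi+\fxi,\hbar)$. For a differential operator $a$, the
series $\widehat a$ is its jet conjugated by $\epsilon^{-1}$. Therefore
$a\mapsto\widehat a$ identifies $\bA$ with the sheaf of horizontal sections.
These are the lifted Fedosov data of \cite[4.9]{NT}.

\subsection{The canonical identification}\label{ss:can}
Let $L\subset T^*X$ be a Lagrangian submanifold. By Weinstein's theorem, a
neighborhood $M$ of $L$ is symplectomorphic, by a map which is the identity on
$L$, to a neighborhood of the zero section of $T^*L$. Fix such a map, with $M$
convex along the fibers of $T^*L$. Objects that come from $T^*L$ carry a
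superscript $0$, and charts on $T^*L$ are written $(q,p)$.

A \emph{gauge equivalence} is an isomorphism between the two principal
$\oG$-bundles on $M$ that carries $\tn^0$ to $\tn$. In a pair of charts it is
a $\oG$-valued function $\sigma$ such that
\begin{equation}\label{eq:gauge}
A=\Ad(\sigma)A^0-d\sigma\,\sigma^{-1}.
\end{equation}
On horizontal sections it induces an isomorphism $\Phi\colon\bA^0\to\bA$ over
$M$. These isomorphisms are the \emph{canonical identifications} of
\cite[4.8 and Proposition 8.1.1]{NT}. For completeness we recall why they
exist. The argument is Fedosov's \cite{Fe}.

\begin{prop}\label{prop:can}
Gauge equivalences exist, and any two differ by a unique element of
$1+\hbar\bA(M)$. Thus $\Phi$ is canonical up to a canonical inner
automorphism.
\end{prop}

\begin{proof}
In degree $-1$, equation \eqref{eq:gauge} says that the $\Sp$-component of
$\sigma$ is the Jacobian matrix of the change of Darboux coordinates. This
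matrix transforms $A^0$ into $A+B$, with $B$ of degree $\ge0$. Let $B_k$ be
the lowest term of $B$. The two curvatures agree, so $[A,B_k]=0$. By
\eqref{eq:adA} and the Poincar\'e lemma in the formal variables, $B_k=[A,w]$
with $w$ of degree $k+1$. Transforming by $e^w$ removes $B_k$. Iterating, we
obtain local solutions of \eqref{eq:gauge}.

Two solutions differ by $e^w$, where $w$ is a horizontal section with values
in $\tg_{\ge1}$, that is, $w\in\hbar\bA$. If local solutions agree on overlaps
modulo $\hbar^m$, their discrepancy modulo $\hbar^{m+1}$ is a \v Cech cocycle
of smooth functions, and a partition of unity removes it. Induction on
$m\ge1$ gives a global solution.
\end{proof}

\section{Preliminaries from Lagrangian analysis}\label{s:la}

\subsection{The module $V_L$}\label{ss:V}
We recall the construction of \cite[Sections 3.1, 3.2]{H} and
\cite[Chapters 5, 8]{GS}, in the formal version of \cite[Section 6]{NT}. Put
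$\bK=\bC[[\hbar]][\hbar^{-1},e^{ic/\hbar}\mid c\in\bR]$. All tensor products
are over $\bC[[\hbar]]$.

A \emph{phase function} is a real function $\varphi(x,\theta)$,
$\theta\in\bR^k$, such that the $d\varphi_{\theta_j}$ are independent along
$C=\{\varphi_\theta=0\}$ and the map $(x,\theta)\mapsto(x,\varphi_x)$
identifies $C$ with an open subset of $L$. Let $V_\varphi$ be the sheaf on $C$
of formal expressions
\begin{equation}\label{eq:I}
(2\pi i\hbar)^{-k/2}\int e^{i\varphi/\hbar}\,b(x,\theta,\hbar)\,d\theta\;
|dx|^{1/2},\qquad i^{1/2}=e^{\pi i/4},
\end{equation}
modulo integration by parts:
$\varphi_{\theta_j}b\sim i\hbar\,\partial_{\theta_j}b$. The amplitude $b$ is a
power series in $\hbar$ whose coefficients are smooth near $C$. Differential
operators act under the integral sign. At each order in $\hbar$, the result
depends only on a finite jet of the symbol along $L$, and this extends the
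action to $\bA$.

By H\"ormander's theorem, any two phase functions for $L$ are locally
connected by the following moves and their inverses. Each move identifies the
corresponding modules $V_\varphi\otimes\bK$.
\begin{itemize}
\item[(i)] A substitution $(x,\theta)\mapsto(g(x),\rho(x,\theta))$. It acts on
\eqref{eq:I} by the change of variables formula.
\item[(ii)] Adding $\pm\tau^2/2$, where $\tau$ is a new variable of
integration. The factor
$(2\pi i\hbar)^{-1/2}\int e^{\pm i\tau^2/2\hbar}d\tau$ is set equal to $1$ for
the sign $+$ and to $-i$ for the sign $-$.
\item[(iii)] Adding a constant $c$. This multiplies \eqref{eq:I} by
$e^{ic/\hbar}$.
\end{itemize}
The resulting identifications are those of the stationary phase method, and do
not depend on the chain of moves. They glue the sheaves $V_\varphi\otimes\bK$
into the $\bA\otimes\bK$-module $V_L$, supported on $L$.

For the zero section of $T^*L$ one can take $k=0$ and $\varphi=0$. This gives
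the $\bA^0$-module $V_L^0=|\Omega_L|^{1/2}[[\hbar]]$, on which $p$ acts as
$-i\hbar\partial_q$.

\subsection{Principal symbols}\label{ss:symb}
Cover $L$ by contractible coordinate sets $U_\beta$ with phase functions
$\varphi_\beta$, and write $V_\beta=V_{\varphi_\beta}$. Let $\nu_\beta$ be the
number of negative eigenvalues of $\partial_\theta^2\varphi_\beta$. On
$U_\beta\cap U_\gamma$ put
\[
\alpha_{\beta\gamma}=\varphi_\beta-\varphi_\gamma,\qquad
\mu_{\beta\gamma}=\nu_\gamma-\nu_\beta .
\]
The moves show that both functions are locally constant. Since
$d\varphi_\beta=\alpha$ on $L$, the cocycle
$\alpha_L=(\alpha_{\beta\gamma})$ represents the class of $\alpha|_L$. The
cocycle $\mu_L=(\mu_{\beta\gamma})$ is H\"ormander's integer cocycle for the
Maslov class \cite[Section 3.2]{H}. It is half the difference of the
signatures, corrected by the coboundary of $k/2$. Put
\[
e_{\beta\gamma}=\exp\Bigl(\ih\alpha_{\beta\gamma}
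+\frac{\pi i}{2}\mu_{\beta\gamma}\Bigr).
\]
Let $\cE$ be the rank one local system of $\bK$-modules whose transition
function from $U_\beta$ to $U_\gamma$ is $e_{\beta\gamma}$.

The \emph{principal symbol} of \eqref{eq:I} is the half-density
$b|_{\hbar=0}\,d_C^{1/2}$ on $C$, where $d_C$ is the quotient of
$|dx\,d\theta|$ by $|d\varphi_{\theta_1}\cdots d\varphi_{\theta_k}|$. It
identifies $V_\beta/\hbar V_\beta$ with $|\Omega_L|^{1/2}$.

\begin{lemma}\label{lem:lead}
The transition map $V_\beta\otimes\bK\to V_\gamma\otimes\bK$ is
$e_{\beta\gamma}$ times an isomorphism $V_\beta\to V_\gamma$ that preserves
principal symbols.
\end{lemma}

\begin{proof}
It is enough to consider one move. Under (i), the amplitude is multiplied by
$|\det g'|^{1/2}|\det\rho_\theta|$, and $d_C^{1/2}$ is divided by the same
factor. Under (ii), the amplitude is multiplied by
$i^{\nu_\gamma-\nu_\beta}$. Under (iii), it is multiplied by
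$e^{i(\varphi_\beta-\varphi_\gamma)/\hbar}$.
\end{proof}

\subsection{The transport equation}
After refining the cover, we may use Maslov's phase functions
$\varphi_\beta=x_2\theta+F(x_1,\theta)$, for a suitable splitting
$x=(x_1,x_2)$ of the coordinates. In the linear Darboux coordinates
$y=(x_1,\xi_2)$, $\eta=(\xi_1,-x_2)$, the submanifold $L$ is given by the
equations $\zeta_j=0$, where $\zeta_j=\eta_j-F_{y_j}$. Each section of
$V_\beta$ has a unique amplitude that does not depend on $x_2$. Thus
$V_\beta=C^\infty(U_\beta)[[\hbar]]$, with $y$ as coordinates on $U_\beta$ and
$d_C=|dy|$. Functions of $y$ act by multiplication, and $\zeta_j$ acts as
$-i\hbar\partial_{y_j}$. In particular, $a=a_0+O(\hbar)$ acts on principal
symbols by multiplication by $a_0|_L$. The next lemma is the usual transport
equation (cf.\ \cite{DH}).

\begin{lemma}\label{lem:transport}
Let $a=a_0+O(\hbar^2)$, where $a_0|_L=0$. Then $\ih a$ preserves $V_\beta$,
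and it acts on principal symbols as the Lie derivative along $\{a_0,\cdot\}$.
\end{lemma}

\begin{proof}
Locally $a_0=\sum c_j\zeta_j$, so that
\[
a=\sum c_j*\zeta_j+\frac{\hbar}{2i}\sum\{\zeta_j,c_j\}+O(\hbar^2).
\]
On $L$ we have $\{\zeta_j,\cdot\}=\partial_{y_j}$ and
$\{a_0,\cdot\}=\sum c_j\partial_{y_j}$. Hence $\ih a$ acts modulo $\hbar$ as
$\sum(c_j\partial_{y_j}+\frac12\partial_{y_j}(c_j))$, which is the Lie
derivative on half-densities.
\end{proof}

\section{The Euler derivation}\label{s:euler}

\subsection{The Euler operator on $V_L$}
On differential operators, the commutator with $\hd$ is given in terms of Weyl
symbols by
\[
E=\hd+\xi\partial_\xi .
\]
So $E$ is a globally defined $\bC$-linear derivation of $\bA$. We extend it to
$\bA\otimes\bK$ by letting it act on $\bK$ as $\hd$.

\begin{lemma}\label{lem:theta}
There is an operator $\Theta$ on $V_L$ such that
$\Theta V_\beta\subset\hbar^{-1}V_\beta$ and $[\Theta,a]=E(a)$ for all
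$a\in\bA\otimes\bK$.
\end{lemma}

\begin{proof}
Apply $\hd$ to \eqref{eq:I} under the integral sign. On amplitudes this is the
map $b\mapsto\hd b-(\ih\varphi+\frac k2)b$. It respects integration by parts,
because $\hd$ commutes with $\partial_\theta$. It clearly commutes with the
moves (i) and (iii). It commutes with (ii) because
\[
\hd\bigl(\hbar^{-1/2}e^{\pm i\tau^2/2\hbar}\bigr)
=-\tfrac12\,\partial_\tau\bigl(\hbar^{-1/2}\tau\,e^{\pm i\tau^2/2\hbar}\bigr).
\]
The commutation rule holds for scalars and for differential operators, and
therefore for all symbols (cf.\ \ref{ss:ops}).
\end{proof}

The corresponding operator on $V_L^0\otimes\bK$ is $\Theta^0=\hd$.

\subsection{The Euler section}
Adjoin to $\tg$ an element $N$ that acts on $\tg_k$ as $k/2$, and on $W$ as
half the degree. The group $\oG$ acts on the Lie algebra $\bC N\ltimes\tg$:
the subgroup $\Sp(2n,\bR)$ fixes $N$, and $e^w$ acts as $e^{\ad w}$. This
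action preserves the affine subspace $N+\tg$. In each chart put
\[
D=N-\frac{i}{2\hbar}\,\fx\fxi,\qquad \tE=D-\ih\,\xi\fx ,
\]
where $\fx\fxi$ is the commutative product. Then
$\ad D=\hd+\fxi\partial_{\fxi}$ and
$\ad\tE=\hd+(\xi+\fxi)\partial_{\fxi}$. Thus $\ad\tE$ acts on horizontal
sections of $\cW$ as $E$.

\begin{lemma}\label{lem:section}
The local sections $\tE$ agree on overlaps, and $\tn\tE=\ih\alpha$.
\end{lemma}

\begin{proof}
The element $D$ is fixed by $\operatorname{GL}(n,\bR)$ and commutes with
$\ih P(\fx)\fxi$, so it is fixed by $\kappa$. Also $[\ih Q,D]=\ih Q$.
Therefore the transition function \eqref{eq:trans} sends $\tE$ to
\[
D+\ih Q-\ih\,\xi\,\widehat g(\fx)=D-\ih\,\xi'\fx .
\]
This proves the first claim. For the second, add the three terms
\[
d\tE=-\ih\,\fx\,d\xi,\qquad [A,D]=\ih\,\fx\,d\xi,\qquad
\Bigl[A,-\ih\,\xi\fx\Bigr]=\ih\,\xi\,dx. \qedhere
\]
\end{proof}

\subsection{Two properties of the canonical identification}
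Let $M_\beta$ be the part of $M\subset T^*L$ that lies over $U_\beta$. It is
contractible.

\begin{prop}\label{prop:two}
Let $\Phi$ be a canonical identification.

1) In any pair of charts, $\Phi(a)=a+O(\hbar^2)$.

2) There are sections $s_\beta\in\bA(M_\beta)$ such that
\[
E-\Phi E^0\Phi^{-1}=\ih\ad s_\beta ,
\]
and the differences $s_\beta-s_\gamma$ are locally constant and do not depend
on $\hbar$.
\end{prop}

\begin{proof}
1) Write $\sigma=\sigma_0\exp(w_1+w_2+\dots)$, with
$\sigma_0\in\Sp(2n,\bR)$ and $w_k\in\tg_k$. Here $w_1=\ih c+l$, where $c$ is a
cubic form and $l$ a linear form in the formal variables. In degree $0$,
equation \eqref{eq:gauge} reads
$\Ad(\sigma_0)[w_1,A^0]=d\sigma_0\,\sigma_0^{-1}$. Its scalar part is
$[l,A^0]=0$, so $l=0$. Modulo degree $3$, the factor $\exp(w_1+\dots)$
therefore changes $\widehat a$ only by the Poisson bracket of $c$ with the
linear part of $\widehat a$. This bracket is a quadratic form in the formal
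variables. Setting these variables to zero gives $\Phi(a)=a+O(\hbar^2)$.

2) Both $\tE$ and $\Ad(\sigma)\tE^0$ take values in $N+\tg$. So their
difference is $\ih r$, where $r$ is a section of $\cW$ over all of $M$. By
Lemma \ref{lem:section}, $\tn r=\alpha-\alpha^0$. This is a closed one-form
that does not depend on $\hbar$. Let $S_\beta$ be a real primitive of it on
$M_\beta$. Then $s_\beta=r-S_\beta$ is horizontal, $\ad s_\beta=\ad r$, and
$s_\beta-s_\gamma=S_\gamma-S_\beta$.
\end{proof}

\section{The main statement}\label{s:main}

\subsection{}
From now on we identify $\bA^0$ with $\bA$ over $M$ by means of any canonical
identification $\Phi$.

\begin{thm}[Nest--Tsygan]\label{thm:main}
There is an isomorphism of $\bA\otimes\bK$-modules
\[
V_L\simeq V^0_L\otimes_{\bC[[\hbar]]}\cE ,
\]
where $\cE$ is the local system with transition functions
$\exp(\ih\alpha_L+\frac{\pi i}{2}\mu_L)$.
\end{thm}

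We first compare the two modules locally. The argument is standard
(cf.\ \cite[Section 2.3]{BGKP}).

\begin{lemma}\label{lem:local}
1) Every endomorphism of the $\bA\otimes\bK$-module $V^0_L\otimes\bK$ is
locally multiplication by an element of $\bK$.

2) On $U_\beta$ there is an isomorphism of $\bA$-modules
$\psi_\beta\colon V^0_L\to V_\beta$ that preserves principal symbols.
\end{lemma}

\begin{proof}
By Hadamard's lemma, applied at each order in $\hbar$, every section of
$\bA^0$ has the form $f(q,\hbar)+\sum a_j*p_j$. So $V_L^0$ is locally
generated by $|dq|^{1/2}$, with the defining relations $p_j|dq|^{1/2}=0$.
Homomorphisms from $V^0_L$ to a module thus correspond to sections killed by
all the $p_j$. In $V^0_L\otimes\bK$, these sections are the locally constant
multiples of $|dq|^{1/2}$. This proves 1).

For 2), choose $v\in V_\beta$ with principal symbol $|dq|^{1/2}$. The series
$f(q,\hbar)$ form a commutative subalgebra $C^\infty(U_\beta)[[\hbar]]$ of
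$\bA^0$. The map $f\mapsto fv$ from this subalgebra to $V_\beta$ is bijective
modulo $\hbar$, hence bijective. By Proposition \ref{prop:two}, 1) and Lemma
\ref{lem:transport}, the element $\ih p_j$ acts on principal symbols as the
Lie derivative along $\partial/\partial q_j$, which kills $|dq|^{1/2}$. So
$\ih p_jv=\lambda_jv$ with $\lambda_j\in\hbar C^\infty(U_\beta)[[\hbar]]$, and
\[
\ih p_j(fv)=(\partial_{q_j}f+\lambda_jf)\,v .
\]
The $p_j$ commute, so the form $\sum\lambda_jdq_j$ is closed. Write it as $dh$
with $h=O(\hbar)$. The section $e^{-h}v$ is killed by all the $p_j$ and has
principal symbol $|dq|^{1/2}$. It defines $\psi_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Regard $\psi_\beta$ as an isomorphism $V_L^0\otimes\bK\to V_L$ over $U_\beta$.
By Lemmas \ref{lem:lead} and \ref{lem:local},
\begin{equation}\label{eq:u}
\psi_\gamma^{-1}\psi_\beta=e_{\beta\gamma}u_{\beta\gamma},
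\end{equation}
where $u_{\beta\gamma}$ is a locally constant function with values in
$1+\hbar\bC[[\hbar]]$. It remains to choose the $\psi_\beta$ so that
$u_{\beta\gamma}=1$.

By Lemma \ref{lem:theta} and Proposition \ref{prop:two}, 2), the operator
\[
c_\beta=\psi_\beta^{-1}\Theta\psi_\beta-\Theta^0-\ih s_\beta
\]
commutes with $\bA\otimes\bK$ and maps $V_L^0$ into $\hbar^{-1}V_L^0$. By
Lemma \ref{lem:local}, 1), it is a scalar in $\hbar^{-1}\bC[[\hbar]]$.
Multiplying $\psi_\beta$ by $e^{f}$, with $f\in\hbar\bC[[\hbar]]$, does not
affect principal symbols and adds $\hd f$ to $c_\beta$. As $\hd$ is bijective
on $\hbar\bC[[\hbar]]$, we may assume that
\[
c_\beta\in\bC\hbar^{-1}+\bC\qquad\text{for all }\beta .
\]

By \eqref{eq:u}, the difference
$\psi_\beta^{-1}\Theta\psi_\beta-\psi_\gamma^{-1}\Theta\psi_\gamma$ is the
logarithmic derivative of $e_{\beta\gamma}u_{\beta\gamma}$ with respect to
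$\hd$. That is,
\[
\frac{\hd u_{\beta\gamma}}{u_{\beta\gamma}}
=c_\beta-c_\gamma+\ih\,(s_\beta-s_\gamma+\alpha_{\beta\gamma}).
\]
The left side lies in $\hbar\bC[[\hbar]]$. By Proposition \ref{prop:two}, 2),
the right side lies in $\bC\hbar^{-1}+\bC$. Hence both sides vanish, and
$u_{\beta\gamma}=1$. The $\psi_\beta$ now glue to an isomorphism
$V^0_L\otimes\cE\to V_L$.
\end{proof}

\begin{remark}\label{rmk}
The proof applies to any isomorphism $\Phi$ with the two properties of
Proposition \ref{prop:two}. The second property cannot be omitted. Let
$\lambda$ be a closed, non-exact one-form on $L$, with local primitives $h$,
and let $m\ge1$. Conjugation by $\exp(\hbar^mh)$ is a globally defined
automorphism of $\bA^0$, equal to the identity modulo $\hbar^{m+1}$. Composing
$\Phi$ with it preserves the first property, but multiplies the monodromy of
$\mathcal Hom_{\bA}(V_L^0,V_L)$ by $\exp(\pm\hbar^m\oint\lambda)$.
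\end{remark}

\end{document}
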